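\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Mn}{M_2(\mathbb{C})^{\otimes n}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Rscr}{\mathscr{R}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Avg}{Avg}

\title{Quantum Talagrand-type Inequalities via Bessel's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the energy--variance inequality of Chang and Li on the quantum Boolean cube, for all observables, in the full range of exponents, and with their explicit constants. The depolarizing channel remains a contraction when its parameter is lowered to $-1/3$. Drawing the parameter of each qubit at random from $\{-1/3,1\}$ turns the required gradient bound into Bessel's inequality, so no Bakry--\'Emery calculus is needed. As in the original proof, quantum hypercontractivity is taken as known; everything else is elementary. We also reprove their high-order influence--variance inequality with a better constant, and show that this constant must decay exponentially in the order when $1<p<2$.
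\end{abstract}

\section{Introduction}

The Poincar\'e inequality on the Boolean cube can often be improved by a logarithmic factor. Some improvements concern moments of the gradient, such as Talagrand's isoperimetric inequality~\cite{Tal93} and the Eldan--Gross inequality~\cite{EG}. Others concern individual influences, such as the Kahn--Kalai--Linial (KKL) theorem~\cite{KKL} and Talagrand's refinement of it~\cite{Tal94}. The gradient inequalities now have short proofs~\cite{Ros,EKLM,IZ} and high-order versions~\cite{HL}.

Montanaro and Osborne~\cite{MO} carried these questions over to $n$-qubit observables, for which they proved hypercontractivity. Influence inequalities were then obtained by Rouz\'e, Wirth and Zhang~\cite{RWZ} and by Blecher, Gao and Xu~\cite{BGX}. Jiao, Lin, Luo and Zhou proved isoperimetric and Eldan--Gross inequalities for projections~\cite{JLLZ24} and, recently, the quantum KKL inequality~\cite{JLLZ26}. For arbitrary observables, Chang and Li~\cite{CL} proved the following two results (the notation is defined in Section~\ref{sec:prelim}, and the constants are given in Section~\ref{sec:main}).
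\begin{itemize}
\item The \emph{energy--variance inequality} (Theorem~\ref{thm:energy}): for $1\le q\le p\le2$,
\[
\|A\|_\infty^{2-p}\,\Ecal_p[A]\gtrsim\Var(A)\max\bigl\{1,\Rscr(A,q)^{p/2}\bigr\},
\]
where the logarithmic factor $\Rscr(A,q)$ accounts for both Talagrand's gain and that of Eldan and Gross. We reprove it with the same constants.
\item The \emph{high-order influence--variance inequality} (Theorem~\ref{thm:influence}), a counterpart for a single derivative $d_J$ of order $k$. We reprove it with the constant $(2/3)^{k(2-p)}$ in place of $(1/\sqrt3)^{k(2-p)}$.
\end{itemize}

Most of the work behind the first result goes into a dimension-free bound on the gradient of a depolarized observable. In~\cite{RWZ,CL,JLLZ26} such bounds are deduced from curvature estimates. To reach their constant, Chang and Li dominate $|d_jA|^2$ by its conditional expectation, introduce a one-parameter family of gradients, compare its members, prove a commutation estimate for each, and integrate a carr\'e du champ identity \cite[Proposition~2.5 and Section~2.3]{CL}.

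Our main observation is that one application of Bessel's inequality replaces this whole chain and gives the same constant. Let $T_z$ depolarize the $j$-th qubit with parameter $z_j$, and choose the $z_j$ independently from $\{-1/3,1\}$ with mean $\rho$. Then $z\mapsto T_zA$ is a bounded function on a \emph{classical} biased cube. Its first-level Fourier coefficients are, up to a scalar, the \emph{quantum} derivatives $d_jT_\rho A$. The next step also becomes elementary. In an eigenbasis of $|\nabla A|$, the inequality of arithmetic and geometric means does the work of the noncommutative vector-valued H\"older inequality and of the interpolation that follows it in~\cite{CL}.

The outer plan is not new. One bounds the loss of variance under noise from above by the gradient and from below by hypercontractivity. This goes back to Ledoux~\cite{Led}, and was used by van Handel~\cite{Ros}, Ivanisvili and Zhang~\cite{IZ}, and Chang and Li. Our Lemma~\ref{lem:decay} is the hypercontractive computation of the last three works. On the classical cube, the representation of derivatives of the heat flow as correlations with biased bits is due to Ivanisvili, van Handel and Volberg~\cite{IVV}, and it is the model for Proposition~\ref{prop:gradient}. First-level Fourier coefficients play a related role in~\cite{EKLM}, as do Bismut-type estimates in~\cite{HL}.

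Section~\ref{sec:prelim} sets up the notation and proves the gradient bound. The two theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:app} records some consequences. The only result quoted from the literature is hypercontractivity for Hermitian matrices; Appendix~\ref{app} gives its routine extension to all matrices.

\section{Quantum Boolean Analysis}\label{sec:prelim}

\subsection{Fourier--Pauli expansion, energies and influences}

We equip $\Mn$ with the trace $\tau=2^{-n}\tr$, the inner product $\ip{A,B}=\tau(A^*B)$ and the norms $\|A\|_p=\tau(|A|^p)^{1/p}$, where $|A|=(A^*A)^{1/2}$. The operator norm is $\|A\|_\infty$, and $\|v\|$ is the Euclidean norm of a vector. Let $\sigma_0$ be the $2\times2$ identity and $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices, which are anticommuting Hermitian unitaries. The products $\sigma_s=\sigma_{s_1}\otimes\dots\otimes\sigma_{s_n}$, $s\in\{0,1,2,3\}^n$, form an orthonormal basis, and we write
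\[
A=\sum_s\widehat A_s\sigma_s,\qquad \supp(s)=\{j:s_j\ne0\},\qquad |s|=|\supp(s)|.
\]
For nonempty $J\subseteq[n]$, the \emph{derivative}, \emph{$p$-influence} and \emph{partial variance} are
\[
d_JA=\sum_{\supp(s)\supseteq J}\widehat A_s\sigma_s,\qquad
\Inf_J^p[A]=\|d_JA\|_p^p,\qquad
V_J(A)=\sum_{\supp(s)\supseteq J}\frac{|\widehat A_s|^2}{|s|}.
\]
With $d_j=d_{\{j\}}$, the \emph{gradient}, \emph{$p$-energy} and \emph{variance} are
\[
|\nabla A|=\Bigl(\sum_{j=1}^n|d_jA|^2\Bigr)^{1/2},\qquad
\Ecal_p[A]=\tau(|\nabla A|^p),\qquad
\Var(A)=\|A-\tau(A)\|_2^2 .
\]

\subsection{Depolarizing channels}

For $z\in\mathbb R^n$, put
\[
T_zA=\sum_s\Bigl(\prod_{j\in\supp(s)}z_j\Bigr)\widehat A_s\sigma_s .
\]
For a scalar $\rho$ we write $T_\rho=T_{(\rho,\dots,\rho)}$, so the depolarizing semigroup is $P_t=T_{e^{-t}}$. On one qubit we have the standard formula \cite[Section~8.3.4]{NC}
\[
T_zX=\frac{1+3z}4\,X+\frac{1-z}4\sum_{\ell=1}^3\sigma_\ell X\sigma_\ell ,
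\]
as one checks on $X=\sigma_0,\dots,\sigma_3$. Taking tensor products shows that for $z\in[-\frac13,1]^n$ the map $T_z$ is a convex combination of the unitary conjugations $A\mapsto\sigma_sA\sigma_s$. Therefore
\begin{equation}\label{eq:contraction}
\|T_zA\|_p\le\|A\|_p\qquad\text{for } z\in[-\tfrac13,1]^n,\ 1\le p\le\infty .
\end{equation}
We use hypercontractivity in the following form (see Appendix~\ref{app}).

\begin{proposition}[{Montanaro--Osborne \cite[Theorem~46]{MO}}]\label{prop:hyper}
For $B\in\Mn$ and $0\le\rho\le1$,
\[
\ip{B,T_\rho B}=\|T_{\sqrt\rho}B\|_2^2\le\|B\|_{1+\rho}^2 .
\]
\end{proposition}

\subsection{Gradients and Bessel's inequality}

For $A\in\Mn$ and $0<\rho<1$, set
\[
Y_j=\rho^{-1}d_jT_\rho A=\sum_{s:\,s_j\neq0}\rho^{|s|-1}\widehat A_s\sigma_s,
\qquad w(\rho)=(1-\rho)\bigl(\rho+\tfrac13\bigr).
\]

\begin{proposition}[Gradient bound]\label{prop:gradient}
Let $z_1,\dots,z_n\in\{-\frac13,1\}$ be independent random variables with mean $\rho$. For every unit vector $v\in\mathbb C^{2^n}$,
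\[
w(\rho)\sum_{j=1}^n\|Y_jv\|^2\le\E\|(T_zA)v\|^2\le\|A\|_\infty^2 .
\]
\end{proposition}

\begin{proof}
Each $z_j$ has variance $w=w(\rho)$, so the variables $\xi_j=(z_j-\rho)/\sqrt w$ are orthonormal. By independence, $\E[\xi_j\prod_{i\in I}z_i]$ equals $\sqrt w\,\rho^{|I|-1}$ if $j\in I$ and vanishes otherwise. Hence $\E[\xi_j\,(T_zA)v]=\sqrt w\,Y_jv$. The first inequality is now Bessel's inequality, applied to each coordinate of the random vector $(T_zA)v$. The second follows from \eqref{eq:contraction}.
\end{proof}

\begin{remark}
With $\rho=e^{-t}$, this says
\[
\bigl\||\nabla P_tA|\bigr\|_\infty^2\le\frac{3}{(e^t-1)(e^t+3)}\,\|A\|_\infty^2,
\]
which is exactly the case of \cite[Proposition~2.13]{CL} used there to prove the energy--variance inequality.
\end{remark}

\section{Main Results}\label{sec:main}

Throughout this section $\ln^+=\max\{\ln,0\}$ and $\kappa=\frac{q}{2(2-q)}$. A lower bound that contains a vanishing variance or partial variance as a factor is read as $0$.

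\subsection{Energy--variance inequality}

\begin{theorem}[{Chang--Li \cite[Theorem~3.1]{CL}}]\label{thm:energy}
Let $A\in\Mn$ and $1\le q\le p\le2$. Then
\[
\|A\|_\infty^{2-p}\,\Ecal_p[A]\ge\Var(A)\max\bigl\{C_1(p),\ C_2(p)\,\Rscr(A,q)^{p/2}\bigr\},
\]
where
\begin{gather*}
\Rscr(A,q)=\kappa\max\left\{\ln\frac{\Var(A)}{\|A-\tau(A)\|_q^2},\ \ln^+\frac{\Var(A)}{\sum_j\|d_jA\|_q^2}\right\},\\[1mm]
C_1(p)=\frac{(3/4)^{p-1}}{\int_0^{3/4}(u(1-u))^{p/2-1}\,du},\qquad
C_2(p)=\frac p2\Bigl(\frac43\Bigr)^{1-p/2}\sup_{y>0}\frac{1-e^{-y}}{y^{p/2}} .
\end{gather*}
\end{theorem}

At $q=p=2$ the formula for $\Rscr(A,q)$ is singular, and the statement is understood as the limit $q\uparrow2$. We may therefore assume $q<2$.

The proof compares two estimates for the polynomial
\[
S(\rho)=\sum_{s\ne0}\rho^{|s|}|\widehat A_s|^2,\qquad S(0)=0,\quad S(1)=\Var(A).
\]
The first bounds its slope by the energy. An equivalent inequality appears in the proof of \cite[Lemma~3.3]{CL}.

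\begin{lemma}\label{lem:slope}
For $1\le p\le2$ and $0<\rho<1$,
\[
S'(\rho)\le w(\rho)^{p/2-1}\,\|A\|_\infty^{2-p}\,\Ecal_p[A].
\]
\end{lemma}

\begin{proof}
Let $\Avg$ denote the average over $v$ in an orthonormal eigenbasis of $|\nabla A|$, so that $\tau(X)=\Avg v^*Xv$ for all $X$. Put
\[
g(v)=\Bigl(\sum_j\|(d_jA)v\|^2\Bigr)^{1/2},\qquad h(v)=\Bigl(\sum_j\|Y_jv\|^2\Bigr)^{1/2}.
\]
The numbers $g(v)$ are the eigenvalues of $|\nabla A|$, so $\Avg g^p=\Ecal_p[A]$. By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\Avg h^2=\sum_j\|Y_j\|_2^2=S'(\rho^2)\le S'(\rho)=\sum_j\ip{d_jA,Y_j}\le\Avg gh .
\]
The inequality of arithmetic and geometric means gives $p\,gh\le h^{2-p}g^p+(p-1)h^2$, and Proposition~\ref{prop:gradient} gives $h\le w(\rho)^{-1/2}\|A\|_\infty$. Averaging, we get
\[
p\,S'(\rho)\le w(\rho)^{p/2-1}\|A\|_\infty^{2-p}\,\Ecal_p[A]+(p-1)S'(\rho).\qedhere
\]
\end{proof}

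The second estimate forces $S$ to drop quickly as $\rho$ moves away from $1$. It is the argument of \cite{Ros,IZ} and \cite[Lemma~3.4]{CL}, which we state for an arbitrary family so that it is needed only once. The natural variable is
\[
x(\rho)=\frac{2(1-\rho)}{1+\rho},\qquad x'(\rho)=-\frac4{(1+\rho)^2},
\]
which decreases from $1/\kappa$ to $0$ as $\rho$ runs through $[q-1,1]$.

\begin{lemma}\label{lem:decay}
Let $1\le q<2$, and let $(B_i)$ be a finite family in $\Mn$ with $\sum_i\|B_i\|_2^2=V>0$ and $\sum_i\|B_i\|_q^2\le M$. Then
\[
\sum_i\ip{B_i,T_\rho B_i}\le V\,(M/V)^{\kappa x(\rho)}\qquad\text{for } q-1\le\rho\le1 .
\]
\end{lemma}

\begin{proof}
The number $\theta=\kappa x(\rho)\in[0,1]$ satisfies $\frac1{1+\rho}=\frac{1-\theta}2+\frac\theta q$. Apply Proposition~\ref{prop:hyper}, then H\"older's inequality to the singular values of each $B_i$, then H\"older's inequality in $i$:
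\[
\sum_i\ip{B_i,T_\rho B_i}\le\sum_i\|B_i\|_{1+\rho}^2\le\sum_i\|B_i\|_2^{2(1-\theta)}\|B_i\|_q^{2\theta}\le V^{1-\theta}M^\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Write $a=p/2$, $K=\|A\|_\infty^{2-p}\Ecal_p[A]$ and $V=\Var(A)>0$. Integrating Lemma~\ref{lem:slope} gives
\begin{equation}\label{eq:integrated}
V-S(\rho)\le K\int_\rho^1w(r)^{a-1}\,dr\qquad(0\le\rho\le1).
\end{equation}
For $\rho=0$, substitute $r=1-\frac43u$. Then $w(r)=\frac{16}9u(1-u)$, so the integral equals $1/C_1(p)$ and $K\ge C_1(p)V$. For the second bound we estimate the two sides of \eqref{eq:integrated} in terms of $x=x(\rho)$, for $q-1\le\rho<1$.

\emph{The left side.} Let $B_j$ collect the terms of $A$ for which $j$ is the least element of $\supp(s)$; these are the martingale differences, used as in~\cite{FS,Ros,IZ,CL}. We have $B_j=T_zd_jA$ with $z_i=0$ for $i<j$ and $z_i=1$ otherwise, so $\|B_j\|_q\le\|d_jA\|_q$ by \eqref{eq:contraction}. Apply Lemma~\ref{lem:decay} to the family $(B_j)$ and to the single matrix $A-\tau(A)$. In both cases its left side is $S(\rho)$. Moreover $S(\rho)\le\rho V\le e^{-x}V$, because $|x'(r)|\le1/r$ gives $x\le\ln(1/\rho)$. The best of these three bounds is
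\[
S(\rho)\le Ve^{-\Lambda x},\qquad\Lambda=\max\{1,\Rscr(A,q)\}.
\]

\emph{The right side.} On $[0,1]$ we have $(1+r)^3\le2(1+3r)$, which rearranges to $w\,|x'|^2\ge\frac43x$. Since $|x'|\ge1$ and $0\le2-2a\le1$, it follows that $w^{a-1}\le(\frac43x)^{a-1}|x'|$ on $[0,1)$. So the integral in \eqref{eq:integrated} is at most $(\frac43)^{a-1}x^a/a$.

Given $0<y\le1/\kappa$, choose $\rho\in[q-1,1)$ with $x=y/\Lambda$. Then \eqref{eq:integrated} yields
\[
K\ge a\Bigl(\frac43\Bigr)^{1-a}\,\frac{1-e^{-y}}{y^a}\;V\Lambda^a .
\]
The derivative of $(1-e^{-y})/y^a$ has the sign of $y-a(e^y-1)$, which is at most $y(1-a-\frac a2y)$. Thus the function decreases for $y\ge2(2-p)/p$, and in particular for $y\ge1/\kappa$, as $q\le p$. Its supremum over $(0,1/\kappa]$ is therefore its supremum over $(0,\infty)$, and $K\ge C_2(p)V\Lambda^{p/2}$.
\end{proof}

\subsection{High-order influence--variance inequality}

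The next theorem implies \cite[Theorem~3.5]{CL}, which has $1/\sqrt3$ in place of $2/3$.

\begin{theorem}\label{thm:influence}
Let $A\in\Mn$, $J\subseteq[n]$ with $|J|=k\ge1$, $1\le p\le2$ and $1\le q<2$. Then
\[
\|A\|_\infty^{2-p}\Inf_J^p[A]\ge\Bigl(\frac23\Bigr)^{k(2-p)}V_J(A)\max\left\{k,\ \kappa\ln^+\frac{kV_J(A)}{\|d_JA\|_q^2}\right\}.
\]
\end{theorem}

We apply Lemma~\ref{lem:decay} once more, now with the qubits in random order.

\begin{proof}
Assume $V=kV_J(A)>0$. For an ordering $\pi$ of $[n]$, let $B_\pi=T_zd_JA$, where $z_i=0$ if $i$ precedes every element of $J$ and $z_i=1$ otherwise. By \eqref{eq:contraction}, $\|B_\pi\|_q^2\le M:=\|d_JA\|_q^2$. A term of $d_JA$ survives in $B_\pi$ exactly when the first element of $\supp(s)$ lies in $J$, which happens for a fraction $k/|s|$ of the orderings. Lemma~\ref{lem:decay} for the family $(B_\pi/\sqrt{n!})$ therefore reads
\[
\sum_{\supp(s)\supseteq J}\frac k{|s|}\,\rho^{|s|}|\widehat A_s|^2\le V\,(M/V)^{\kappa x(\rho)}\qquad(q-1\le\rho\le1).
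\]
The two sides agree at $\rho=1$. Comparing their derivatives there gives $k\|d_JA\|_2^2\ge\kappa V\ln(V/M)$. Also $\|d_JA\|_2^2\ge V$, since $|s|\ge k$ in every term. This proves the case $p=2$.

For $p<2$, note that $d_j=\frac34(\mathrm{id}-T_z)$, where $z_j=-\frac13$ and the other entries of $z$ equal $1$. By \eqref{eq:contraction}, each $d_j$ increases the operator norm by a factor of at most $3/2$. Hence
\[
\|d_JA\|_2^2\le\|d_JA\|_\infty^{2-p}\|d_JA\|_p^p\le\Bigl(\frac32\Bigr)^{k(2-p)}\|A\|_\infty^{2-p}\Inf_J^p[A],
\]
and the claim follows from the case $p=2$.
\end{proof}

\begin{remark}
Chang and Li observe that the constant can be made independent of $k$ for $p=1$ and $p=2$, and know of no way to do so in between \cite[Remark~3.7]{CL}. In fact it cannot be done. The swap $W=\frac12\sum_{\ell=0}^3\sigma_\ell\otimes\sigma_\ell$ has eigenvalues $1,1,1,-1$, and $d_1W=W-\frac12$. So
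\[
m(p):=\|d_1W\|_p^p=\tfrac34\bigl(\tfrac12\bigr)^p+\tfrac14\bigl(\tfrac32\bigr)^p .
\]
As $m$ is strictly convex and $m(1)=m(2)=\frac34$, we have $m(p)<\frac34$ for $1<p<2$. Take $A=W^{\otimes k}$ and $J=\{1,3,\dots,2k-1\}$. Then $\|A\|_\infty=1$, and every term of $d_JA=(d_1W)^{\otimes k}$ has $|s|=2k$. Thus $\Inf_J^p[A]/(kV_J(A))=2\,(\frac43m(p))^k$, which decays exponentially in $k$.
\end{remark}

\section{Applications}\label{sec:app}

Both results in this section are due to Chang and Li, the first up to the form of the constants. Neither was used above.

\subsection{Isoperimetric and Eldan--Gross inequalities}

For a Boolean function $f$, the inequalities of Talagrand~\cite{Tal93} and Eldan--Gross~\cite{EG} improve the bound $\Ecal_1[f]\gtrsim\Var(f)$ when, respectively, the variance or the sum of the squared influences is small. Their quantum versions follow by taking $q=1$.

\begin{corollary}
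Let $A\in\Mn$ be a Hermitian unitary with $V=\Var(A)>0$, and let $M=\sum_j\|d_jA\|_1^2$. For $1\le p\le2$,
\[
\Ecal_p[A]\ge V\max\Bigl\{C_1(p),\ C_2(p)\Bigl(\frac12\ln\frac1V\Bigr)^{p/2},\ C_2(p)\Bigl(\frac14\ln^+\frac1M\Bigr)^{p/2}\Bigr\}.
\]
\end{corollary}

\begin{proof}
The eigenvalues $\pm1$ of $A$ occur in proportions $(1\pm\tau(A))/2$, so $\|A-\tau(A)\|_1=1-\tau(A)^2=V$. Hence $2\Rscr(A,1)=\max\{\ln\frac1V,\ln^+\frac VM\}\ge\frac12\ln^+\frac1M$, and Theorem~\ref{thm:energy} applies.
\end{proof}

\subsection{The \texorpdfstring{$L^p$}{Lp}-Poincar\'e inequality}

To treat general observables, Chang and Li combine Theorem~\ref{thm:energy} with an $L^p$-Poincar\'e inequality \cite[Proposition~2.15]{CL}, which also rests on their curvature estimates. The usual duality argument obtains it from Proposition~\ref{prop:gradient} instead.

\begin{corollary}
For $A\in\Mn$ and $1\le p\le2$, we have $\|A-\tau(A)\|_p\le\frac{2\pi}3\bigl\||\nabla A|\bigr\|_p$.
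\end{corollary}

\begin{proof}
By continuity we may assume $p>1$. Let $r=p/(p-1)\ge2$ and $\|B\|_r=1$. Keep the notation from the proof of Lemma~\ref{lem:slope}, but form $Y_j$ and $h$ from $B$. Proposition~\ref{prop:gradient}, Jensen's inequality and \eqref{eq:contraction} give
\[
w(\rho)^{r/2}\Avg h^r\le\Avg\bigl(\E\,v^*|T_zB|^2v\bigr)^{r/2}\le\Avg\E\,v^*|T_zB|^rv=\E\|T_zB\|_r^r\le1 .
\]
So $|\frac d{d\rho}\ip{A,T_\rho B}|=|\sum_j\ip{d_jA,Y_j}|\le\Avg gh\le w(\rho)^{-1/2}\||\nabla A|\|_p$. Since $\int_0^1w(\rho)^{-1/2}d\rho=2\pi/3$, integration gives $|\ip{A-\tau(A),B}|\le\frac{2\pi}3\||\nabla A|\|_p$. Take the supremum over $B$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BGX} D.~P. Blecher, L.~Gao and B.~Xu. Geometric influences on quantum Boolean cubes. arXiv:2409.00224.

\bibitem{CL} F.~Chang and P.~Li. Quantum Talagrand-type inequalities via variance decay. arXiv:2601.01900.

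\bibitem{EG} R.~Eldan and R.~Gross. Concentration on the Boolean hypercube via pathwise stochastic analysis. \emph{Invent. Math.} 230 (2022), 935--994.

\bibitem{EKLM} R.~Eldan, G.~Kindler, N.~Lifshitz and D.~Minzer. Isoperimetric inequalities made simpler. arXiv:2204.06686.

\bibitem{FS} D.~Falik and A.~Samorodnitsky. Edge-isoperimetric inequalities and influences. \emph{Combin. Probab. Comput.} 16 (2007), 693--712.

\bibitem{HL} G.~Han and P.~Li. High-order Talagrand and Eldan--Gross inequalities via Besov-type variance functionals. arXiv:2606.14876.

\bibitem{IVV} P.~Ivanisvili, R.~van Handel and A.~Volberg. Rademacher type and Enflo type coincide. \emph{Ann. of Math.} 192 (2020), 665--678.

\bibitem{IZ} P.~Ivanisvili and H.~Zhang. On the Eldan--Gross inequality. arXiv:2407.17864.

\bibitem{JLLZ24} Y.~Jiao, W.~Lin, S.~Luo and D.~Zhou. Quantum KKL-type inequalities revisited. arXiv:2411.12399.

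\bibitem{JLLZ26} Y.~Jiao, W.~Lin, S.~Luo and D.~Zhou. The quantum KKL inequality. arXiv:2609.21900.

\bibitem{KKL} J.~Kahn, G.~Kalai and N.~Linial. The influence of variables on Boolean functions. \emph{Proc. 29th FOCS} (1988), 68--80.

\bibitem{Led} M.~Ledoux. A simple analytic proof of an inequality by P.~Buser. \emph{Proc. Amer. Math. Soc.} 121 (1994), 951--959.

\bibitem{MO} A.~Montanaro and T.~J. Osborne. Quantum boolean functions. \emph{Chic. J. Theoret. Comput. Sci.} (2010). arXiv:0810.2435.

\bibitem{NC} M.~A. Nielsen and I.~L. Chuang. \emph{Quantum Computation and Quantum Information}. Cambridge University Press, 2000.

\bibitem{Ros} G.~Rosenthal. Ramon van Handel's remarks on the discrete cube. Notes, 2020.

\bibitem{RWZ} C.~Rouz\'e, M.~Wirth and H.~Zhang. Quantum Talagrand, KKL and Friedgut's theorems and the learnability of quantum Boolean functions. \emph{Comm. Math. Phys.} 405 (2024). arXiv:2209.07279.

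\bibitem{Tal93} M.~Talagrand. Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem. \emph{Geom. Funct. Anal.} 3 (1993), 295--314.

\bibitem{Tal94} M.~Talagrand. On Russo's approximate zero-one law. \emph{Ann. Probab.} 22 (1994), 1576--1587.

\end{thebibliography}

\appendix

\section{Hypercontractivity for General Matrices}\label{app}

Proposition~\ref{prop:hyper} is stated in~\cite{MO} for Hermitian $B$. Its extension to all matrices is well known and is quoted in~\cite{BGX,CL}; we include the argument for completeness. Let $B=\sum_i\lambda_iu_iv_i^*$ be a singular value decomposition and $U$ a Hermitian matrix. Then
\[
|\tr(B^*UBU)|=\Bigl|\sum_{i,j}\lambda_i\lambda_j\,(u_i^*Uu_j)(v_j^*Uv_i)\Bigr|
\le\tfrac12\tr(|B^*|U|B^*|U)+\tfrac12\tr(|B|U|B|U),
\]
by $|\alpha\beta|\le\frac12(|\alpha|^2+|\beta|^2)$. Since $T_\rho$ is a convex combination of the maps $X\mapsto\sigma_sX\sigma_s$, the Hermitian case gives
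\[
\ip{B,T_\rho B}\le\tfrac12\ip{|B^*|,T_\rho|B^*|}+\tfrac12\ip{|B|,T_\rho|B|}\le\|B\|_{1+\rho}^2 .
\]

\end{document}
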